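\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb Z)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}

\title[Zeros of Poincar\'e series of large index]{Zeros of Poincar\'e series of large index equidistribute for almost all multiplier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeros of the Poincar\'e series $P_{k,m}$ are known to equidistribute when $m/k\to\infty$ and $m\le k^{3/2-\varepsilon}$. We remove the exponent $3/2$ for almost all multiplier systems. For the full modular group, and real weights outside a set of nearly exponentially small measure, we treat all indices up to any power of $k$. For a subgroup of positive genus, even weights and almost every character, we treat all indices up to $\exp(o(\sqrt k))$. In both settings the zeros equidistribute if and only if $m/k\to\infty$.
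\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zeros of modular forms}
A non-zero modular form of weight $k$ for $\SL$ has $k/12+O(1)$ inequivalent zeros, counting the cusp. We say that the zeros of a sequence of forms $f$ of weight $k\to\infty$ \emph{equidistribute} if
\begin{equation}\label{eq-equi}
\frac1k\sum_{z\in\HH}\operatorname{ord}_z(f)\,\varphi(z)\longrightarrow\frac1{4\pi}\int_\HH\varphi(z)\,\frac{dx\,dy}{y^2}
\qquad\text{for all }\varphi\in C_c(\HH).
\end{equation}
The fundamental domain $\mathcal F=\{z\in\HH:|x|\le\frac12,\ |z|\ge1\}$ has area $\pi/3$, so \eqref{eq-equi} accounts for all but $o(k)$ of the zeros. The same definition applies to subgroups of $\SL$.

The zeros of Hecke cusp forms equidistribute, by Rudnick \cite{Rud} and Holowinsky--Soundararajan \cite{HS}. At the other extreme, the zeros of the Eisenstein series in $\mathcal F$ all lie on the unit circle \cite{RSD}. The Poincar\'e series
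\begin{equation}\label{eq-classical}
P_{k,m}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\SL}\frac{e(m\gamma z)}{(cz+d)^k},\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad e(z)=e^{2\pi iz},
\end{equation}
pass from the second behaviour to the first as $m$ grows. For $m=o(k)$ almost all their zeros are on the unit circle, by Rankin \cite{Ra82}. For $m\sim\alpha k$, Kimmel \cite{K1} proved that a positive proportion lie on the line $x=\frac12$, and located almost all of them when $\alpha$ is small. In \cite{K2} he proved that the mass, and hence the zeros, equidistribute when $m/k\to\infty$ and $m\le k^{3/2-\varepsilon}$, and asked whether equidistribution continues for larger $m$.

There are two obstacles. At a typical point, about $m/k^{3/2}$ terms of \eqref{eq-classical} are as large as the largest one, so beyond $k^{3/2}$ there is no dominant term. Beyond $k^2$, bounds for Kloosterman sums no longer even show that $P_{k,m}\not\equiv0$; see \cite{Ra80,K3,ADE}. By averaging over the weight, Carmichael and Kimmel \cite{CK} evaluated the norm of $P_{k,m}$ for most $k$ when $m\le k^{3-\varepsilon}$, but the norm does not determine the distribution of the zeros.

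\subsection{Main results}
The series \eqref{eq-classical} belong to continuous families, obtained by varying the multiplier system. We get past both obstacles for almost every member of these families.

On the full modular group, the continuous parameter is the weight. Call a pair of real numbers $k\ge4$, $m>0$ \emph{admissible} if $k-12m$ is an even integer. For such a pair put
\begin{equation}\label{eq-real}
P_{k,m}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\SL}(cz+d)^{12m-k}\,\frac{\Delta^m(z)}{\Delta^m(\gamma z)}\,e(m\gamma z),
\end{equation}
where $\Delta^m=\exp(m\log\Delta)$ and $\log\Delta(z)=2\pi iz+24\sum_{n\ge1}\log(1-e(nz))$. These are Petersson's Poincar\'e series for the six multiplier systems of weight $k$; see \cite{RaBook}. When $m$ is an integer, \eqref{eq-real} is \eqref{eq-classical}.

\begin{theorem}\label{thm-weight}
There is a set $\mathcal E\subset\RR$, satisfying
\[
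\meas\big(\mathcal E\cap[K,K+1]\big)\le\exp\big(-K/(\log K)^2\big)\qquad(K=2,3,\dots),
\]
with the following property. Let $A>0$, and let $(k,m)$ run through any sequence of admissible pairs with $k\to\infty$, $k\notin\mathcal E$ and $m\le k^A$. Then $P_{k,m}\not\equiv0$ for large $k$, and the zeros of $P_{k,m}$ equidistribute if and only if $m/k\to\infty$.
\end{theorem}

The set $\mathcal E$ depends on neither $m$ nor $A$. By the Borel--Cantelli lemma, for almost every real $\vartheta$ the theorem applies to all large weights in $\vartheta+\ZZ$.

In positive genus we can keep the weight even, and the range of indices is much larger. Let $\Gamma\subset\SL$ be a subgroup of finite index containing $-I$, whose compactified modular curve $X$ has genus $g\ge1$. Examples are $\Gamma_0(11)$ and $\Gamma_0(N)$ for all $N\ge26$. For $\gamma\in\Gamma$ let $[\gamma]\in H_1(X,\ZZ)$ be the class of a path from $z$ to $\gamma z$. This is a homomorphism, trivial on the stabilizer $\Gamma_\infty$ of $\infty$. The unitary characters $\chi$ of $H_1(X,\ZZ)$ form a torus of dimension $2g$, which carries its Haar measure. For even $k\ge4$, and $m>0$ such that $e(mz)$ is $\Gamma_\infty$-invariant, put
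\begin{equation}\label{eq-twisted}
P^\chi_{k,m}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi([\gamma])\,\frac{e(m\gamma z)}{(cz+d)^k}.
\end{equation}

\begin{theorem}\label{thm-character}
Let $\Gamma$ be as above.
\begin{enumerate}
\item Almost every $\chi$ has the following property. Along every sequence of pairs $(k,m)$ with $k\to\infty$ and $\log m=o(\sqrt k)$, we have $P^\chi_{k,m}\not\equiv0$ for large $k$, and the zeros of $P^\chi_{k,m}$ equidistribute if and only if $m/k\to\infty$.
\item If a sequence $m=m(k)$ with $\log m=o(k/\log k)$ is given in advance, the same conclusion holds along it for almost every $\chi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exceptional sets are not explicit, and we cannot exclude that they contain the even weights or the trivial character. So we do not settle the question for the series \eqref{eq-classical} itself. We also make no claim about the equidistribution of mass.
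\end{remark}

The proofs start from the principle of \cite{K1}, that a Poincar\'e series is governed by its largest terms. When there are too many of these, we let the multiplier become non-unitary. The terms then grow at different rates, and the few which grow fastest can be separated from the rest. They are the terms with extremal Dedekind sum in Theorem \ref{thm-weight}, and with extremal homology class in Theorem \ref{thm-character}. The separation costs only a power of $m$, whereas \eqref{eq-equi} tolerates a loss of $e^{o(k)}$. No cancellation in Kloosterman sums is used.

\section{Notations and preliminaries}

\subsection{Notations}
In this section $P=\sum_\gamma\sigma_\gamma$ is either of the series \eqref{eq-real}, \eqref{eq-twisted}, and $\Gamma$ is the corresponding group. In sums over $\Gamma_\infty\backslash\Gamma$ we take $c>0$ or $(c,d)=(0,1)$. In both cases
\[
|\sigma_\gamma(z)|=|cz+d|^{-k}\exp(-2\pi m\im\gamma z).
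\]
With $z=x+iy$, we set
\[
L=\frac{4\pi m}k,\qquad w_\gamma(z)=\frac{Ly}{|cz+d|^2},\qquad I(w)=\frac{w-1-\log w}2,
\]
and we normalize
\[
f_\gamma(z)=(eLy)^{k/2}\sigma_\gamma(z),\qquad F(z)=\sum_\gamma f_\gamma(z)=(eLy)^{k/2}P(z).
\]
Then $|F|$ is $\Gamma$-invariant, and
\begin{equation}\label{eq-size}
|f_\gamma(z)|=\exp\big(-kI(w_\gamma(z))\big).
\end{equation}
The function $I$ is non-negative and vanishes only at $w=1$, where $I(w)\sim(w-1)^2/4$.

Discs in $\HH$ are closed and have positive radius. Implied constants may depend on $\Gamma$, and on discs, compact sets and parameters which have been fixed. They never depend on $k$, $m$ or $\chi$.

\subsection{Main lemmas}

\begin{lemma}\label{lem-tail}
For $z$ in a compact set, $L\ge1$ and $\delta\ge0$, we have
\[
\sum_{\gamma:\ I(w_\gamma(z))\ge\delta}|f_\gamma(z)|\ll Le^{-(k-4)\delta},
\]
uniformly in $\delta$. In particular $\sum_\gamma|f_\gamma(z)|\ll L$.
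\end{lemma}

\begin{proof}
We have $e^{-4I(w)}\ll\min(1,w^2)$ and $w_\gamma(z)\asymp L/(c^2+d^2)$. Hence $\sum_\gamma e^{-4I(w_\gamma(z))}\ll L$, and the claim follows from \eqref{eq-size}.
\end{proof}

The next lemma is the dominant term argument of \cite{K1}, which is insensitive to the multiplier.

\begin{lemma}\label{lem-bounded}
Suppose that $k\to\infty$ and $L\to L_0\in[0,\infty)$. Then there is a disc on which $P$ has no zeros for large $k$.
\end{lemma}

\begin{proof}
We have $y^{k/2}|\sigma_\gamma|=\exp(\frac k2\phi_{\gamma,L})$, where $\phi_{\gamma,L}(z)=\log\im\gamma z-L\im\gamma z$. The real analytic functions $\phi_{\gamma,L_0}$ are pairwise distinct. Indeed, at $z=\gamma^{-1}(it)$ with $t\to\infty$, the function attached to $\gamma$ equals $\log t-L_0t$, while any other one is $-\log t+O(1)$. So there is a point where they all take different values. They also tend to $-\infty$ locally uniformly as $c^2+d^2\to\infty$. Hence on some disc one of them, say that of $\gamma_0$, exceeds all the others by at least $3\delta>0$.

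Since $\im\gamma z$ is bounded on this disc uniformly in $\gamma$, the same holds with $2\delta$ for $L$ near $L_0$. Therefore, on the disc,
\[
\sum_{\gamma\ne\gamma_0}|\sigma_\gamma/\sigma_{\gamma_0}|\ll e^{-(k-4)\delta}\sum_\gamma(\im\gamma z)^2=o(1).\qedhere
\]
\end{proof}

Lemma \ref{lem-bounded} gives the ``only if'' part of both theorems, and the non-vanishing when $m/k$ is bounded. By passing to subsequences, it remains to treat the case $L\to\infty$. For this we use the potential theoretic argument of Nonnenmacher--Voros, Shiffman--Zelditch and Rudnick \cite{NV,SZ,Rud}, in the following form.

\begin{lemma}\label{lem-criterion}
Suppose that $k\to\infty$, $L\ge1$ and $\log L=o(k)$. If $\sup_B|F|\ge e^{-o(k)}$ for every fixed disc $B\subset\HH$, then the zeros of $P$ equidistribute.
\end{lemma}

\begin{proof}
The functions $u_k=\frac1k\log|F|-\frac12\log y$ are subharmonic. Lemma \ref{lem-tail} gives $u_k\le-\frac12\log y+o(1)$ locally uniformly. By hypothesis, no subsequence tends to $-\infty$ locally uniformly. By \cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$, and along it
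\[
\limsup\ \sup_B\big(u_k+\tfrac12\log y\big)\le\sup_B\big(u+\tfrac12\log y\big)
\]
for every disc $B$. So the upper semicontinuous function $u+\frac12\log y$ is non-positive and has non-negative supremum on every disc. It is therefore zero, and $u_k\to-\frac12\log y$ in $L^1_{\rm loc}$. Applying $\frac1{2\pi}(\partial_x^2+\partial_y^2)$ gives \eqref{eq-equi} for smooth $\varphi$, and hence by positivity for all $\varphi\in C_c(\HH)$.
\end{proof}

Finally, we need a standard estimate of Cartan--Remez type.

\begin{lemma}\label{lem-small}
Let $N\ge1$, and let $\Phi$ be an entire function with $\max_{|\zeta|\le9}|\Phi|\le e^N$ and $\max_{|\zeta|\le1}|\Phi|\ge e^{-N}$. Then for every $T>0$,
\[
\meas\{\zeta\in[-1,1]:|\Phi(\zeta)|\le e^{-T}\}\le200\,Ne^{-T/(3N)}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for $T\le10N$, so let $T>10N$. Choose $|\zeta_0|\le1$ with $|\Phi(\zeta_0)|\ge e^{-N}$. Let $a_1,\dots,a_n$ be the zeros of $\Phi$ in $|\zeta-\zeta_0|\le4$. Jensen's formula on $|\zeta-\zeta_0|\le8$ gives $n\le3N$.

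Write $\Phi=\Phi_1\prod_j(\zeta-a_j)$. By the maximum principle $|\Phi_1|\le4^{-n}e^N$ on $|\zeta-\zeta_0|\le8$, and also $|\Phi_1(\zeta_0)|\ge4^{-n}e^{-N}$. Harnack's inequality gives $|\Phi_1|\ge4^{-n}e^{-5N}\ge e^{-10N}$ on $|\zeta-\zeta_0|\le2$, a disc which contains $[-1,1]$. So every point of our set is within $e^{-(T-10N)/(3N)}$ of some $a_j$.
\end{proof}

\section{Real weights on the full modular group}

\subsection{Sketch of proof}
If $(k,m)$ is admissible, then so is $(k+t,m+t/12)$ whenever $k+t\ge4$ and $m+t/12>0$. This shift multiplies $\sigma_\gamma(z)$ by $e^{t\lambda_\gamma(z)}$, where
\[
\lambda_\gamma(z)=\tfrac1{12}\big(\log\Delta(z)-\log\Delta(\gamma z)+2\pi i\gamma z\big).
\]
For $c>0$, Dedekind's transformation law \cite{RG} reads
\begin{equation}\label{eq-dedekind}
\log\Delta(\gamma z)=\log\Delta(z)+12\log\frac{cz+d}i+2\pi i\Big(\frac{a+d}c-12s(d,c)\Big),
\end{equation}
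where $s(d,c)$ is the Dedekind sum. Since $\gamma z=\frac ac-\frac1{c(cz+d)}$, we get
\begin{equation}\label{eq-lambda}
\lambda_\gamma(z)=\frac{\pi i}6\Psi(c,d)-\log\frac{cz+d}i-\frac{\pi i}{6c(cz+d)},
\qquad\Psi(c,d)=12s(d,c)-\frac dc.
\end{equation}
So, as a function of the weight, $P_{k,m}(z)$ is an exponential sum whose frequencies are essentially Dedekind sums. This connection has been used in the opposite direction, to study Dedekind sums, by Vardi \cite{Va} and Bruggeman \cite{Br}.

The terms which matter have $|cz+d|$ close to $\sqrt{Ly}$. We show that among them, those with $c=1$ have the largest frequencies, by a definite factor. Their sum
\[
G(z)=\sum_{\gamma:\ c=1}f_\gamma(z)
\]
can therefore be extracted from $F$ by a differential operator in $t$ of order $O(\log L)$. The function $G$ is explicit, and we bound it from below directly. Lemma \ref{lem-small} then applies on every short interval of weights.

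\subsection{Proof of Theorem \ref{thm-weight}}
We have $\Psi(1,d)=-d$. The first lemma bounds the other frequencies.

\begin{lemma}\label{lem-frequency}
Let $z\in\mathcal F$, let $c\ge2$ and $d$ be coprime, and put $R=|cz+d|$. Then
\[
|\Psi(c,d)|\le\max\big(0.98,\,1/|z|\big)R+O(\sqrt R).
\]
\end{lemma}

\begin{proof}
We use the formula $s(d,c)=\frac1{4c}\sum_{j=1}^{c-1}\cot\frac{\pi j}c\cot\frac{\pi jd}c$ from \cite{RG}. Let $\|\xi\|$ be the distance from $\xi$ to $\ZZ$, so that $|\cot\pi\xi|\le1/(\pi\|\xi\|)$. The map $p(j)=c\|jd/c\|$ permutes the integers $1\le j\le c/2$. Hence
\[
12|s(d,c)|\le\frac{6c}{\pi^2}\sum_{j\le c/2}\frac1{jp(j)}
=\frac{6c}{\pi^2}\bigg(\sum_{j\le c/2}\frac1{j^2}-\frac12\sum_{j\le c/2}\Big(\frac1j-\frac1{p(j)}\Big)^2\bigg).
\]
In particular $12|s(d,c)|\le c$. We also have $|d|\le R+c/2$. If $c\le\sqrt R$, these give $|\Psi|\le R/2+O(\sqrt R)$.

Suppose that $c>\sqrt R$, so that $d/c\ll\sqrt R$. If $d=jc\pm1$ with $j\in\ZZ$, then $R\ge c|z+j|-1\ge c|z|-1$, and so $12|s(d,c)|\le(R+1)/|z|$. Otherwise $p(1)\ne1$, and two of the squares in the last sum are at least $\frac14$. As $c\le R/y\le2R/\sqrt3$, we obtain
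\[
12|s(d,c)|\le\Big(1-\frac3{2\pi^2}\Big)\frac2{\sqrt3}\,R<0.98R.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-G}
Fix a disc $B\subset\HH$ and $A\ge1$. There is $L_0$ such that $\sup_B|G|\ge1/L$ for every admissible pair with $L_0\le L\le k^A$.
\end{proposition}

\begin{proof}
Note that $k$ is large when $L_0$ is. By \eqref{eq-dedekind},
\begin{equation}\label{eq-G}
G(z)=\pm(eLy)^{k/2}\sum_{d\in\ZZ}e(-md)\Big(\frac{z+d}i\Big)^{-k}e\Big(\frac{-m}{z+d}\Big).
\end{equation}
Choose a closed rectangle $U_1\times U_2\subset B$.

Suppose first that $L\le k^{3/4}$. Fix $x\in U_1$ with $2x\notin\ZZ$. As $y$ runs over $U_2$, the number $\sqrt{Ly-y^2}-x$ sweeps out an interval of length $\gg\sqrt L$. We choose $y$ so that it is an integer $d$. The term $d$ of $G(z)$ then has modulus $1$, by \eqref{eq-size}. For $d'\ne d$, the numbers $|x+d'|$ and $|x+d|$ differ by at least $\|2x\|$, so $\big||z+d'|^2-Ly\big|\gg\sqrt L$. All other terms thus have $I(w_\gamma)\gg1/L\ge k^{-3/4}$. Lemma \ref{lem-tail} gives $|G(z)|=1+o(1)$.

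Now suppose that $L\ge k^{3/4}$. The Laplace transform
\[
(z/i)^{-k}e(-m/z)=2\pi\int_0^\infty(n/m)^{(k-1)/2}J_{k-1}(4\pi\sqrt{mn})\,e(nz)\,dn
\]
and Poisson summation turn \eqref{eq-G} into
\[
G(z)=\pm\sum_{\substack{n\in m+\ZZ\\n>0}}b_n\,e^{-kI(4\pi ny/k)}e(nx),\qquad
b_n=2\pi\sqrt{m/n}\,J_{k-1}(4\pi\sqrt{mn}).
\]
Fix $0<u_1<u_2$ with $u_1<1/(4\pi y)<u_2$ for all $y\in U_2$. Let $G_0$ be the part of the sum with $u_1k\le n\le u_2k$. Since $|J_{k-1}|\le1$ and $m\le k^{A+1}$, the difference $G-G_0$ is exponentially small in $k$ for $y\in U_2$.

Choose a real trigonometric polynomial $\psi\le\mathbf 1_{U_1+\ZZ}$ with $\widehat\psi(0)>0$, and a non-zero continuous function $\varphi\ge0$ supported in $U_2$. Then
\begin{equation}\label{eq-mean}
\sup_B|G_0|^2\gg\int_0^\infty\!\!\int_0^1\psi(x)\varphi(y)|G_0|^2\,\frac{dx\,dy}y
=\sum_h\widehat\psi(h)\sum_nb_nb_{n+h}W_h(n).
\end{equation}
Here $h$ runs over a fixed finite set of integers, $n$ and $n+h$ lie in $[u_1k,u_2k]$, and by Laplace's method, uniformly in $n$,
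\[
W_h(n)=\int_0^\infty\varphi(y)\,e^{-kI(4\pi ny/k)-kI(4\pi(n+h)y/k)}\,\frac{dy}y
=\sqrt{\frac{2\pi}k}\,\Big(\varphi\Big(\frac k{4\pi n}\Big)+o(1)\Big).
\]

Debye's formula states that, uniformly for $\xi\ge2\nu\ge2$,
\[
J_\nu(\xi)=\sqrt{\frac2\pi}\,(\xi^2-\nu^2)^{-1/4}
\Big(\cos\Big(\sqrt{\xi^2-\nu^2}-\nu\arccos\frac\nu\xi-\frac\pi4\Big)+O(1/\nu)\Big);
\]
see \cite{Kr} for a version with explicit constants. We take $\nu=k-1$ and $\xi=4\pi\sqrt{mn}\asymp k\sqrt L$. The argument of the cosine is $\xi+\frac{\nu^2}{2\xi}-\frac{\pi\nu}2-\frac\pi4+O(\nu^4/\xi^3)$, and $\nu^4/\xi^3\ll k^{-1/8}$. Hence
\[
b_n=\sqrt2\,m^{1/4}n^{-3/4}\big(\cos2\pi\phi(n)+o(1)\big),\qquad
\phi(n)=2\sqrt{mn}+\frac{\nu^2}{16\pi^2\sqrt{mn}}-\frac\nu4-\frac18 .
\]
Writing $\phi_\pm(n)=\phi(n+h)\pm\phi(n)$, we get
\begin{equation}\label{eq-product}
b_nb_{n+h}=m^{1/2}n^{-3/2}\big(\cos2\pi\phi_-(n)+\cos2\pi\phi_+(n)+o(1)\big).
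\end{equation}

Consider any of these phases other than $\phi_-$ with $h=0$. The second term of $\phi$ is smaller than the first by a factor $O(1/L)$. So for each fixed $j\ge1$, the $j$-th derivative of the phase has size $\asymp Mk^{-j}$, where $M=k\sqrt L$ for $\phi_+$ and $M=\sqrt L$ for $\phi_-$. We have $k^{3/8}\le M\le k^{A+1}$. Take the least $j\ge2$ for which $\Lambda=Mk^{-j}$ is at most $k^{-1/2}$. Then $j$ is bounded and $\Lambda\ge k^{-13/8}$. With $J=2^{j-1}$, van der Corput's derivative test \cite[Theorem 5.13]{Ti} gives
\[
\sum_ne(\phi_\pm(n))\ll k\Lambda^{1/(2J-2)}+k^{1-2/J}\Lambda^{-1/(2J-2)}=o(k)
\]
on every subinterval of $[u_1k,u_2k]$. The bound $o(k)$ persists if we insert a fixed continuous function of $n/k$.

So only the term $\cos2\pi\phi_-=1$ with $h=0$ in \eqref{eq-product} gives a main term in \eqref{eq-mean}. This term is positive, of size $\asymp\sqrt m/k\asymp\sqrt{L/k}$. Thus $\sup_B|G|\gg(L/k)^{1/4}\ge L^{-1/12}$.
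\end{proof}

\begin{proposition}\label{prop-weights}
Fix a disc $B$ in the interior of $\mathcal F$, and fix $A\ge1$ and $\varepsilon>0$. There are $L_1,\eta>0$ such that the following holds for all large $K$. The set of $k\in[K,K+1]$ for which some admissible pair $(k,m)$ satisfies
\[
L_1\le L\le k^A\qquad\text{and}\qquad\sup_B|F|\le e^{-\varepsilon k}
\]
has measure at most $\exp(-\eta K/\log K)$.
\end{proposition}

\begin{proof}
We are free to shrink $B$ and to decrease $\varepsilon$. Let $z_0=x_0+iy_0$ be the centre of $B$. Since $|z_0|>1$, we can fix $\theta$ with $\max(0.98,1/|z_0|)<\theta<1$. Put
\[
\mathcal K_0=\{|\zeta|\le\theta\},\qquad
\mathcal K_1=\{|\zeta-i|\le\tfrac{1-\theta}2\}\cup\{|\zeta+i|\le\tfrac{1-\theta}2\},\qquad
\rho=\frac\pi6\sqrt{Ly_0}.
\]
If $\delta>0$ and the radius of $B$ are small, the conditions $z\in B$ and $I(w_\gamma(z))\le\delta$ force $|cz+d|/\sqrt{Ly_0}$ to be close to $1$. By \eqref{eq-lambda} and Lemma \ref{lem-frequency}, we can fix $\delta$ and $B$ so that, for large $L$, these conditions imply $c\ge1$ and
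\begin{equation}\label{eq-separation}
\lambda_\gamma(z)/\rho\in\mathcal K_1\ \text{ if }c=1,\qquad
\lambda_\gamma(z)/\rho\in\mathcal K_0\ \text{ if }c\ge2 .
\end{equation}
We assume that $\varepsilon<\delta/2$.

By Runge's theorem there is a polynomial $Q_0$ with $|Q_0|\le\frac1{10}$ on $\mathcal K_0$ and $|1-Q_0|\le\frac1{10}$ on $\mathcal K_1$. Let $n=\lceil8\log L\rceil$ and $D=n\deg Q_0$, and define
\[
Q(\zeta)=\sum_{n/2<j\le n}\binom njQ_0(\zeta)^j(1-Q_0(\zeta))^{n-j}=\sum_{j=0}^Dq_j\zeta^j.
\]
Both $|Q|$ on $\mathcal K_0$ and $|1-Q|$ on $\mathcal K_1$ are at most $2^n(0.11)^{n/2}\le L^{-3}$. Moreover $D\asymp\log L$ and $\sum_j|q_j|\le L^{O(1)}$.

Take any admissible pair with $k\in[K,K+1]$ and $L_1\le L\le k^A$, where $L_1$ is large. By Proposition \ref{prop-G} there is $z\in B$ with $|G(z)|\ge1/L$. For this $z$, consider the entire function
\[
\Phi(\zeta)=\sum_{\gamma:\ I(w_\gamma(z))\le\delta}f_\gamma(z)\exp\big(\zeta D\lambda_\gamma(z)/\rho\big).
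\]
By \eqref{eq-separation} and Lemma \ref{lem-tail}, we have $|\Phi(\zeta)|\ll Le^{18D}\le L^{O(1)}$ for $|\zeta|\le9$, and
\[
\sum_{j=0}^Dq_jD^{-j}\Phi^{(j)}(0)
=\sum_{\gamma:\ I(w_\gamma(z))\le\delta}f_\gamma(z)\,Q(\lambda_\gamma(z)/\rho)=G(z)+O(L^{-2}).
\]
Cauchy's estimate gives $D^{-j}|\Phi^{(j)}(0)|\le\max_{|\zeta|\le1}|\Phi|$ for $j\le D$. Hence $\max_{|\zeta|\le1}|\Phi|\ge L^{-O(1)}$. Lemma \ref{lem-small} applies with $N\ll\log K$, and gives a constant $\eta>0$ with
\begin{equation}\label{eq-local}
\meas\{\zeta\in[-1,1]:|\Phi(\zeta)|\le e^{-\varepsilon K/2}\}\le\exp(-2\eta K/\log K).
\end{equation}

Let $\zeta\in[-1,1]$ and $t=\zeta D/\rho$. Let $F_t$ be the normalized series of the pair $(k+t,m+t/12)$. Since $t\ll L^{-1/2}\log L$, this shift multiplies the normalizing factor $(eLy)^{k/2}$ by $\exp(O(|t|\log L))\asymp1$. It multiplies each $w_\gamma$ by $1+O(1/k)$, so the terms omitted from $\Phi$ still have $I(w_\gamma)\ge3\delta/4$. By Lemma \ref{lem-tail},
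\[
|\Phi(\zeta)|\ll|F_t(z)|+e^{-\delta K/2}.
\]
As $D/\rho\le1$, it follows from \eqref{eq-local} that the set of $|t|\le D/\rho$ with $\sup_B|F_t|\le e^{-\varepsilon(k+t)}$ has measure at most $\exp(-2\eta K/\log K)$.

The admissible pairs with $k\in[K,K+1]$ and $L_1\le L\le k^A$ lie on $O(K^{A+1})$ lines $k-12m=\text{const}$. Each of them is the centre of a segment of the kind just considered, and $D/\rho\ge K^{-A}$. So $O(K^{2A+1})$ such segments cover all the pairs. Summing over these segments proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Let $B_1,B_2,\dots$ list the discs in the interior of $\mathcal F$ with rational centre and radius, each of them infinitely often. Let $\mathcal E_j(K)$ be the set in Proposition \ref{prop-weights} for $B=B_j$, $A=j$ and $\varepsilon=1/j$. There is $K_j$ such that for all integers $K\ge K_j$ its measure is at most $2^{-j}\exp(-K/(\log K)^2)$. Put
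\[
\mathcal E=\bigcup_{j\ge1}\ \bigcup_{K\ge K_j}\mathcal E_j(K).
\]
This set satisfies the stated bound.

Take a sequence as in the theorem, with $L\to\infty$. For each $j\ge A$ we eventually have $\sup_{B_j}|F|>e^{-k/j}$. Every disc $B\subset\HH$ contains an $\SL$-translate of $B_j$ for infinitely many $j$. Hence $\sup_B|F|\ge e^{-o(k)}$, and Lemma \ref{lem-criterion} shows that the zeros equidistribute. Lemma \ref{lem-bounded} gives the remaining assertions.
\end{proof}

\section{Characters in positive genus}

\subsection{Sketch of proof}
In this section $f_\gamma$ denotes the normalized term for the trivial character. The normalized form of \eqref{eq-twisted} is
\[
F^\chi(z)=\sum_{\beta\in H_1(X,\ZZ)}\chi(\beta)S_\beta(z),\qquad
S_\beta(z)=\sum_{\gamma:\ [\gamma]=\beta}f_\gamma(z).
\]
Up to a negligible error, this is a trigonometric polynomial in $\chi$ of degree $O(\log L)$. By Lemma \ref{lem-small}, it suffices to find one coefficient which is not small.

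Most of the coefficients are long sums about which we know nothing. We use instead a multiple $n\beta$ of the class of a shortest homologically non-trivial curve, with $n$ almost as large as $L$ allows. The elements $\gamma$ which contribute to $S_{n\beta}$ must then follow such curves nearly all the way. This leaves so few of them that one term dominates $S_{n\beta}$ at a suitable point.

The cutting and pasting of cycles used below is familiar from the theory of the stable norm on surfaces; see McShane--Rivin \cite{MR} and Massart \cite{Ma}.

\subsection{Proof of Theorem \ref{thm-character}}
Give $Y=\Gamma\backslash\HH$ its hyperbolic metric. Call a closed curve in $Y$ \emph{essential} if its class in $H_1(X,\ZZ)$ is non-zero. Essential curves of bounded length stay in a compact part of $Y$, since a curve contained in a small neighbourhood of a cusp is not essential. By the Arzel\`a--Ascoli theorem, there is an essential curve of least length $\ell>0$.

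Any essential curve of length $\ell$ avoids the elliptic points, where it could be shortened, and is a closed geodesic. It is simple, since otherwise it would split into two shorter closed curves, one of them essential. Fix the class $\beta$ of one such curve. Let $\omega_1,\dots,\omega_p$ be the finitely many oriented closed geodesics of length $\ell$ and class $\beta$. Choose for each a corresponding hyperbolic element of $\Gamma$ with positive trace, and call the set of these elements $\mathcal H$. Every $h\in\mathcal H$ has eigenvalues $e^{\pm\ell/2}$ and class $[h]=\beta$.

\begin{lemma}\label{lem-split}
Let $\lambda$ be a finite union of oriented closed curves in $Y$, whose only multiple points are finitely many transversal double points. Suppose that its class is $n\beta$, with $n\ge1$. Then the edges of $\lambda$ can be partitioned into $n$ cycles of class $\beta$. If $n\ge2$, the two edges of either strand at a double point belong to different cycles.
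\end{lemma}

\begin{proof}
Take a simple closed curve $\omega$ of class $\beta$ in general position with respect to $\lambda$. Then $\lambda-n\omega=\partial u$, where $u$ is an integer-valued function on the components of $X\setminus(\lambda\cup\omega)$. For $0\le j<n$ put
\[
\lambda_j=\omega+\partial\Big\lfloor\frac{u+j}n\Big\rfloor .
\]
This is a cycle of class $\beta$. Across $\omega$ the function $u$ jumps by $-n$, so $\lambda_j$ contains no part of $\omega$. Across an edge of $\lambda$ it jumps from some value $a$ to $a+1$. That edge occurs once in $\lambda_j$ if $n\mid a+1+j$, and does not occur otherwise. Along a strand, the residue of $a$ modulo $n$ changes only at the double points of $\lambda$, where it changes by $\pm1$.
\end{proof}

Each cycle in the lemma is a union of closed curves, at least one of them essential. So it has length at least $\ell$.

It follows that the $\omega_i$ are pairwise disjoint. If two of them crossed, the lemma would split their union into two cycles of length exactly $\ell$. These would be essential curves of least length with a corner, which is impossible.

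Fix a non-elliptic point $o\in\HH$, and write $\operatorname{dist}$ for the hyperbolic distance.

\begin{lemma}\label{lem-words}
Let $n\ge1$ and $[\gamma]=n\beta$. Then $\operatorname{dist}(o,\gamma o)\ge n\ell$. Moreover, for each $E>0$ there are a finite set $\Sigma\subset\Gamma$ and a number $r_0$, independent of $n$ and $\gamma$, such that $\operatorname{dist}(o,\gamma o)\le n\ell+E$ implies
\begin{equation}\label{eq-word}
\gamma=\tau_0h_1^{n_1}\tau_1\cdots h_r^{n_r}\tau_r,\qquad
r\le r_0,\quad\tau_j\in\Sigma,\quad h_j\in\mathcal H,\quad n_j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Perturb the geodesic from $o$ to $\gamma o$, changing its length arbitrarily little, so that its image $\lambda$ in $Y$ avoids the elliptic points and satisfies the hypotheses of Lemma \ref{lem-split}. The resulting cycles $\lambda_j$ have lengths $\ell+e_j$ with $e_j\ge0$. This proves the first assertion. For the second we have $\sum_je_j\le E+1$. Below, constants may depend on $E$.

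Choose $\kappa>0$ so that the $2\kappa$-neighbourhoods of the $\omega_i$ are disjoint annuli without elliptic points. Let $U$ be the union of their $\kappa$-neighbourhoods. By the Arzel\`a--Ascoli theorem, there is $e_*\in(0,\ell)$ such that every closed curve of class $\beta$ and length at most $\ell+e_*$ lies in $U$.

If $e_j\le e_*$, then $\lambda_j$ consists of one essential curve and of other closed curves of total length at most $e_j$. The latter are not essential, so the former has class $\beta$ and lies in $U$. If $e_j>e_*$, the whole length of $\lambda_j$ is at most $(1+\ell/e_*)e_j$. Summing over $j$, the part of $\lambda$ outside $U$ has length $O(1)$.

Consider the maximal subarcs of the path $\lambda$ which stay in one of the annuli and meet $U$. In going from $U$ to the boundary of an annulus, $\lambda$ spends length at least $\kappa$ outside $U$. So the number $r$ of these subarcs is $O(1)$. The rest of $\lambda$ lies outside $U$ and has length $O(1)$.

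The lift of the $j$-th subarc stays near the axis of a conjugate of some $h_j\in\mathcal H$. It therefore starts within $O(1)$ of $\alpha_jo$ and ends within $O(1)$ of $\alpha_jh_j^{n_j}o$, for some $\alpha_j\in\Gamma$ and $n_j\in\ZZ$. Put
\[
\alpha_{r+1}=\gamma,\qquad\tau_0=\alpha_1,\qquad\tau_j=(\alpha_jh_j^{n_j})^{-1}\alpha_{j+1}.
\]
The $\tau_j$ move $o$ a bounded distance, so they lie in a finite set. This gives \eqref{eq-word}, apart from the signs of the $n_j$. Comparing lengths gives $\sum_j|n_j|\le n+O(1)$, and comparing homology classes gives $\sum_jn_j=n+O(1)$. So the negative exponents are bounded, and can be absorbed into the $\tau_j$.
\end{proof}

Let $v(\gamma)=(c,d)$ be the bottom row of $\gamma\in\Gamma$. Multiplying $\gamma$ on the left by a translation in $\Gamma_\infty$ changes neither $v(\gamma)$ nor $[\gamma]$. We can choose the translation so that $\gamma o$ has bounded real part, and then
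\begin{equation}\label{eq-distance}
\operatorname{dist}(o,\gamma o)=2\log|v(\gamma)|+O(1).
\end{equation}
Define
\[
V_n=\{e^{-n\ell/2}v(\gamma):\gamma\in\Gamma,\ [\gamma]=n\beta\}\subset\RR^2 .
\]
Let $V$ be the set of limits of sequences $v_j\in V_{n_j}$ with $n_j\to\infty$. It is closed, and $V=-V$. By \eqref{eq-distance} and Lemma \ref{lem-words}, the sets $V_n$ are uniformly bounded away from $0$. In particular $0\notin V$.

\begin{proposition}\label{prop-isolated}
The set $V$ is countable. It has an isolated point $v^*$ of irrational slope, with a neighbourhood $\mathcal U$ such that for all large $n$ the set $V_n\cap\mathcal U$ consists of a single vector $v_n^*$. Moreover $v_n^*\to v^*$.
\end{proposition}

\begin{proof}
Let $h$ be conjugate in $\Gamma$ to an element of $\mathcal H$. Write $h=e^{\ell/2}\Pi+e^{-\ell/2}\Pi'$, with complementary projections of rank one. The eigenvalues are irrational, so all row and column eigenvectors of $h$ have irrational slope. This has two consequences.
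\begin{enumerate}
\item[(a)] The maps $u\mapsto u\Pi$ and $u\mapsto u\Pi'$ are injective on $\ZZ^2$.
\item[(b)] An integer matrix which shares a row or column eigenvector with $h$, with the same eigenvalue, is equal to $h$.
\end{enumerate}

Suppose that $[\gamma_n]=n\beta$ and $e^{-n\ell/2}v(\gamma_n)\to v$ along some sequence of integers $n\to\infty$. We may assume \eqref{eq-distance}, so that Lemma \ref{lem-words} applies with a fixed $E$. Pass to a subsequence on which $r$, the $\tau_j$ and the $h_j$ in \eqref{eq-word} are constant, and each exponent is constant or tends to infinity. Move all constant factors to the left by conjugation, and merge equal neighbours. We obtain
\begin{equation}\label{eq-reduced}
\gamma_n=\tau h_1^{n_1}\cdots h_r^{n_r},\qquad r\ge1,\quad n_j\to\infty,\quad h_j\ne h_{j+1},
\end{equation}
where $\tau$ is fixed and the $h_j$ are fixed conjugates of elements of $\mathcal H$. Since $[\tau]=(n-\sum_jn_j)\beta$, we may multiply $\tau$ on the right by a power of $h_1$ to arrange that $[\tau]=0$ and $\sum_jn_j=n$. With $u=v(\tau)$, this gives
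\[
v=u\Pi_1\cdots\Pi_r .
\]
So $V$ is countable. It is non-empty, as we see by taking $\gamma_n=h^n$. By Baire's theorem it has an isolated point $v^*$.

Suppose that $v=v^*$. We claim that $r=1$ in \eqref{eq-reduced}. If not, replace the exponents $n_1,n_2$ by $a$ and $n_1+n_2-a$, with $a$ fixed. This shows that
\[
v^*+e^{-a\ell}\,u\Pi_1'\Pi_2\cdots\Pi_r\in V\qquad\text{for every integer }a\ge1 .
\]
As $v^*$ is isolated, $u\Pi_1'\Pi_2\cdots\Pi_r=0$. All factors have rank one, so two consecutive factors have product zero. But $u\Pi_1'\ne0$ by (a), and $\Pi_j\Pi_{j+1}\ne0$ because $v^*\ne0$. Hence $\Pi_1'\Pi_2=0$, which says that $\Pi_1$ and $\Pi_2$ have the same column space. Then $h_1=h_2$ by (b), a contradiction.

Thus every sequence of vectors from the sets $V_n$ which tends to $v^*$ has a subsequence of the form $e^{-n\ell/2}uh^n$, with $v^*=u\Pi$. In particular $v^*$ has irrational slope. It determines $h$ by (b), and then $u$ by (a). Since $[\tau]=0$, the vector $v_n^*=e^{-n\ell/2}uh^n$ belongs to $V_n$ for every $n$, and $v_n^*\to v^*$.

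Let $\mathcal U$ be a compact neighbourhood of $v^*$ with $\mathcal U\cap V=\{v^*\}$. If $V_n\cap\mathcal U$ contained a vector other than $v_n^*$ for infinitely many $n$, these vectors would tend to $v^*$. That contradicts the previous paragraph.
\end{proof}

\begin{proposition}\label{prop-coefficient}
For each disc $B\subset\HH$ there are a compact set $\mathcal C\subset\Gamma B$ and constants $L_0>1$ and $\delta_0\in(0,\frac12)$ with the following property. If $L_0\le L\le e^{\delta_0k}$, then $|S_{n\beta}(z)|\ge\frac12$ for some $n$ and some $z\in\mathcal C$.
\end{proposition}

\begin{proof}
Write $L=te^{n\ell}$, with $n$ an integer and $t\in[1,e^\ell]$. For $v=(v_1,v_2)\ne0$ put
\[
w(v,t,z)=\frac{ty}{|v_1z+v_2|^2}.
\]
The terms of $S_{n\beta}$ correspond to the pairs $\pm v$ in $V_n$, and the corresponding value of $w_\gamma(z)$ is $w(v,t,z)$. By compactness, it is enough to treat all $t$ in a neighbourhood of a given $t_0\in[1,e^\ell]$.

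The equation $w(v,t_0,z)=1$ defines a horocycle $H_v$ based at $-v_2/v_1$, and $H_v$ determines $v$ up to sign. By Hedlund's theorem \cite{He}, a horocycle which is not based at a cusp has dense image in $Y$. So $H_{v^*}$ contains an arc lying in the interior of $\Gamma B$. Put $V'=V\setminus\{\pm v^*\}$. Each of the countably many horocycles $H_v$ with $v\in V'$ meets this arc in at most two points. Choose a point $z_0$ of the arc which lies on none of them.

The set $V'$ is closed. The function $I(w(v,t_0,z_0))$ is positive on $V'$, and tends to infinity with $|v|$. So it is at least $3\delta$ on $V'$, for some $\delta>0$. By Proposition \ref{prop-isolated} and the definition of $V$, it is at least $2\delta$ on $V_n\setminus\{\pm v_n^*\}$ for all large $n$.

As $(t,z)\to(t_0,z_0)$, the ratio $w(v,t,z)/w(v,t_0,z_0)$ tends to $1$ uniformly in $v$. Hence there is a disc $B'\subset\Gamma B$ centred at $z_0$ such that
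\[
I(w(v,t,z))\ge\delta\qquad\text{for all }z\in B'\text{ and }v\in V_n\setminus\{\pm v_n^*\},
\]
provided $n$ is large and $t$ is close to $t_0$. For such $n$ and $t$ there is also a point $z\in B'$ with $w(v_n^*,t,z)=1$, because $v_n^*\to v^*$. At this point \eqref{eq-size} and Lemma \ref{lem-tail} give
\[
|S_{n\beta}(z)|=1+O\big(Le^{-(k-4)\delta}\big).
\]
We take $\delta_0\le\delta/2$ and $L_0$ large, which makes both $n$ and $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-character}]
Fix a disc $B$ and $\varepsilon\in(0,1)$. Let $k$ be large and $L_0\le L\le e^{\delta_0k}$, and take $z\in\mathcal C$ from Proposition \ref{prop-coefficient}. Put
\[
R(\chi)=\sum_{\gamma:\ I(w_\gamma(z))\le2}\chi([\gamma])f_\gamma(z).
\]
By Lemma \ref{lem-tail}, the absolute values of the omitted terms add up to at most $e^{-k}$. So $|R(\chi)-F^\chi(z)|\le e^{-k}$, and $R$ has a Fourier coefficient of modulus at least $\frac13$.

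The differentials of weight two cusp forms are bounded in the hyperbolic metric, and their periods determine $[\gamma]$. By \eqref{eq-distance}, this gives Eichler's bound $[\gamma]\ll1+\log|v(\gamma)|$, in any fixed norm on homology. The terms of $R$ have $|v(\gamma)|\ll\sqrt L$. So, identifying the character torus with $\RR^{2g}/\ZZ^{2g}$, the function $R$ is a trigonometric polynomial of degree $O(\log L)$. The sum of the absolute values of its coefficients is $O(L)$.

Choose $\xi_0\in\RR^{2g}$ with $|R(\xi_0)|\ge\frac13$. For every unit vector $\xi\in\RR^{2g}$, Lemma \ref{lem-small} applies to $\Phi(\zeta)=R(\xi_0+g\zeta\xi)$ with $N\ll\log L$. The ball of radius $g$ about $\xi_0$ covers the torus, and $|F^\chi(z)|\le\sup_B|F^\chi|$ because $z\in\Gamma B$. Integrating in polar coordinates, we find $\eta=\eta(B,\varepsilon)>0$ such that
\begin{equation}\label{eq-characters}
\meas\Big\{\chi:\sup_B|F^\chi|\le e^{-\varepsilon k}\Big\}\ll(\log L)\exp(-\eta k/\log L).
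\end{equation}

For (1), let $a=\sqrt{\eta/2}$. There are $O(e^{a\sqrt k})$ indices $m$ with $\log m\le a\sqrt k$. For each of them with $L\ge L_0$, the right side of \eqref{eq-characters} is $O(\sqrt k\,e^{-2a\sqrt k})$. The sum over these $m$ and over $k$ converges. By the Borel--Cantelli lemma, almost every $\chi$ satisfies $\sup_B|F^\chi|>e^{-\varepsilon k}$ for all large $k$ and all these $m$.

Intersect these sets of characters over all discs $B$ with rational centre and radius, and over all rational $\varepsilon$. Let $\chi$ be in the intersection. Along any sequence with $L\to\infty$ and $\log m=o(\sqrt k)$, the hypotheses of Lemma \ref{lem-criterion} then hold, and so the zeros equidistribute.

For (2) there is one index for each $k$. When $k$ is large and $L\ge L_0$, the right side of \eqref{eq-characters} is $O(k^{-2})$, and we conclude in the same way. In both parts, Lemma \ref{lem-bounded} gives the remaining assertions.
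\end{proof}

\end{document}
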